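\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eqlaw}{\stackrel{\mathrm{law}}{=}}

\title[The two ends of Gram--Schmidt]{Youden's Demon and Sylvester's Problem\\ are the Two Ends of Gram--Schmidt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Record the two coordinates and the height of each of four people, center the three lists, and run the Gram--Schmidt process on them. The signs of the first output vector say who stands east of the average, and the signs of the last say whether the four stand in convex position. For Gaussian data, a one-line identity shows that these two vectors have the same distribution. In $d$ dimensions this proves the theorem of Frick, Newman and Pegden that Youden's demon problem is equivalent to the Gaussian Sylvester problem. The proof computes no integral and quotes no theorem about invariant measures.
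\end{abstract}

\maketitle

\section{Introduction}
How likely is it that four random points in the plane are the vertices of a convex quadrilateral? Sylvester raised the question in 1864, and Pfiefer~\cite{Pfiefer} recounts the early answers. For Gaussian points, Maehara and later Blatter found the value $\frac{6}{\pi}\arcsin\frac13\approx .649$; see \cite{Blatter,FNP}.

In higher dimensions the question is best phrased through a theorem of Radon~\cite{Radon}: there is exactly one way to split $d+2$ points in general position in $\R^d$ into two groups whose convex hulls meet. Such a split is called a \textbf{Radon partition}. For $d+2$ independent standard Gaussian points, we write $X_d$ for the size of the smaller group. Convex position is then the event $X_d\geq 2$.

\textbf{Youden's demon} problem concerns independent $N(0,1)$ variables $Z_1,\dots,Z_n$ with mean $\bar Z$. It asks for the probability $P(n,k)$ that exactly $k$ of them exceed $\bar Z$. Frick, Newman and Pegden discovered that the two problems have the same answer.

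\begin{theorem}[Frick, Newman and Pegden~\cite{FNP}]\label{t.main}
Let $d\geq 1$ and $1\leq k\leq \frac{d+2}{2}$ be integers. Then
\[
\Pr(X_d=k)=
\begin{cases}
2P(d+2,k) & \text{if } k<\frac{d+2}{2},\\[2pt]
P(d+2,k) & \text{if } k=\frac{d+2}{2}.
\end{cases}
\]
\end{theorem}

\noindent The arXiv text of \cite{FNP} prints the threshold as $\frac{d+1}{2}$. The balanced split $k=\frac{d+2}{2}$ is the one intended, and the theorem is quoted in this form in \cite{Barysheva,KP}. With David's values of $P(4,2)$ and $P(5,2)$ from~\cite{David}, it recovers the planar answer above and gives $\Pr(X_3=2)=\frac12+\frac5\pi\arcsin\frac14\approx .902$.

The original proof couples two Gaussian configurations as Gale duals, using Haar-random orthogonal maps between random subspaces. The simplest earlier proof we know is due to Chan, Kalai, Narayanan, Ter-Saakov and White~\cite[Lemma~5.1]{CKNTW}. They give the unit affine dependence of the points a random sign, and they normalize the vector $(Z_i-\bar Z)_i$. They check that each of these has a law invariant under a group acting transitively on a sphere, and then appeal to the uniqueness of the invariant measure. Barysheva's generalization~\cite[Theorem~1.3]{Barysheva} uses the same uniqueness theorem, and Kabluchko's linear analogue~\cite[Proposition~2.5]{Kabluchko} uses its counterpart on the Grassmannian. These arguments are close in spirit to work of Baryshnikov and Vitale~\cite{BV}; see also White~\cite{White}.

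Our proof rests on the remark that the two vectors need not be analyzed separately. \emph{They are the first and last columns of one matrix}, the one that the Gram--Schmidt process makes from the centered data. So it is enough to swap two columns, and the single line \eqref{e.swap} shows that this does not change the law of the matrix. The random sign, the transitive action and the uniqueness theorem all drop out. About Gaussians we use only that a standard Gaussian vector has independent $N(0,1)$ coordinates in every orthonormal basis.

The fact about swapping columns, Lemma~\ref{l.swap}, is classical. Orthonormalizing a Gaussian matrix is a standard way to construct Haar measure~\cite[Sec.~1.2]{Meckes}, and \eqref{e.swap} is the familiar Fubini trick for passing from left invariance to right invariance. What we add is that Theorem~\ref{t.main} can be read off from this lemma. Everything needed is proved below.

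\section{Affine dependences}
We first recall the linear algebra behind Radon's theorem. Let
\[
H=\{v\in\R^n \mid v_1+\dots+v_n=0\}.
\]
An \textbf{affine dependence} of $x_1,\dots,x_n\in\R^d$ is a vector $v\in H$ with $\sum_i v_ix_i=0$.

\begin{lemma}[Radon~\cite{Radon}]\label{l.radon}
Suppose that the affine dependences of $x_1,\dots,x_n$ are the multiples of a vector $v$ with no zero coordinate. Then the points have exactly one Radon partition, the one given by the signs of $v$.
\end{lemma}

\begin{proof}
Divide the equation $\sum_{v_i>0}v_ix_i=\sum_{v_i<0}|v_i|x_i$ by $\sum_{v_i>0}v_i=\sum_{v_i<0}|v_i|$ to obtain a point in both convex hulls. Conversely, if $A\sqcup B$ is a Radon partition of the indices, subtracting two equal convex combinations gives a nonzero affine dependence that is nonnegative on $A$ and nonpositive on $B$. It is a multiple of $v$, so $A$ and $B$ are the two sign classes of $v$.
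\end{proof}

To \textbf{center} a list of $n$ numbers is to subtract its mean from each entry, that is, to project it orthogonally onto $H$. Let $g_j\in H$ be the centered list of the $j$th coordinates of $x_1,\dots,x_n$. For $v\in H$, the inner product $\langle v,g_j\rangle$ is the $j$th coordinate of $\sum_i v_ix_i$. This gives the following.

\begin{observation}\label{o.complement}
The affine dependences form the orthogonal complement of $g_1,\dots,g_d$ in $H$.\qed
\end{observation}

When $n=d+2$, the space $H$ has dimension $d+1$. Youden's problem asks for the signs of $g_1$, which is where the Gram--Schmidt process starts. Sylvester's problem asks for the signs of the direction orthogonal to $g_1,\dots,g_d$, which is where it ends.

\section{Gram--Schmidt for independent Gaussians}
Let $G$ be an $m\times m$ matrix whose columns are independent standard Gaussian vectors. With probability $1$, each column avoids the span of the earlier ones. The Gram--Schmidt process then turns the columns of $G$ into the columns of an orthogonal matrix $Q$.

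\begin{lemma}\label{l.swap}
For every fixed orthogonal matrix $S$ we have $QS\eqlaw Q$. In particular, all columns of $Q$ have the same distribution.
\end{lemma}

\begin{proof}
If $R$ is a fixed orthogonal matrix, then $RG\eqlaw G$, and Gram--Schmidt turns $RG$ into $RQ$. Hence $RQ\eqlaw Q$. By conditioning, this remains true when $R$ is random and independent of $Q$. Now let $U$ be an independent copy of $Q$. Using this fact first for $Q$ and then for $U$, we get
\begin{equation}\label{e.swap}
QS\;\eqlaw\;(U^{T}Q)S\;=\;\bigl((QS)^{T}U\bigr)^{T}\;\eqlaw\;U^{T}.
\end{equation}
So the law of $QS$ is the same for every $S$, including the identity. For the last claim, take $S$ to be a permutation matrix.
\end{proof}

A centered list of $n$ independent $N(0,1)$ variables has independent $N(0,1)$ coordinates in any orthonormal basis of $H$. After fixing such a basis, we may therefore apply the lemma to $n-1$ independent centered lists. The main theorem follows.

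\begin{proof}[Proof of Theorem~\ref{t.main}]
Put $n=d+2$. Let $g_1,\dots,g_d$ be the centered coordinate lists of the Gaussian points, and let $g_{d+1}$ be one more centered Gaussian list, independent of these. Gram--Schmidt turns them into an orthonormal basis $q_1,\dots,q_{d+1}$ of $H$.

The first vector $q_1$ is a positive multiple of $g_1\eqlaw(Z_i-\bar Z)_i$. So it almost surely has no zero coordinate, and it has exactly $k$ positive coordinates with probability $P(n,k)$. By Lemma~\ref{l.swap}, the same is true of the last vector $q_{d+1}$. By Observation~\ref{o.complement}, $q_{d+1}$ spans the affine dependences of the points, so by Lemma~\ref{l.radon} its signs give their Radon partition.

Thus $X_d=k$ exactly when $q_{d+1}$ has $k$ or $n-k$ positive coordinates. If $k=n/2$, these are the same event, of probability $P(n,k)$. Otherwise they are disjoint, and each has probability $P(n,k)$, since negating the $Z_i$ shows that $P(n,n-k)=P(n,k)$.
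\end{proof}

Although the proof did not need it, the general coupling of~\cite{FNP} also follows from Lemma~\ref{l.swap}. Recall that $y_1,\dots,y_n\in\R^r$ is a \textbf{Gale dual} of $x_1,\dots,x_n$ if the $r$ coordinate lists of the $y_i$ form a basis for the affine dependences of the $x_i$. As in~\cite{FNP}, we rotate an independent sample into place, but here the rotation is given by a formula.

\begin{corollary}[Frick, Newman and Pegden~\cite{FNP}]
Let $r=n-d-1\geq 1$. A Gale dual of $n$ independent standard Gaussian points in $\R^d$ can be chosen to have the law of $n$ independent standard Gaussian points in $\R^r$ with their barycenter subtracted.
\end{corollary}

\begin{proof}
Identify $H$ with $\R^{n-1}$ by an orthonormal basis. Let the columns of $G$ be $g_1,\dots,g_d$, followed by $r$ further independent centered Gaussian lists. By Observation~\ref{o.complement}, the last $r$ columns of $Q$ span the affine dependences. Let $(G',Q')$ be an independent copy of $(G,Q)$, let $S$ be the permutation matrix that reverses the order of the columns, and set $R=QS(Q')^{T}$.

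By Lemma~\ref{l.swap}, the conditional law of $R$ given $G'$ is the law of $Q$. So $R$ is independent of $G'$, and $RG'\eqlaw G'$. The first $r$ columns of $RG'$ are therefore independent centered Gaussian lists. They span the same space as the first $r$ columns of $RQ'=QS$, which is the space of affine dependences. Take them as the coordinate lists of the Gale dual.
\end{proof}

\end{document}
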